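# A short proof of robust clique recovery in random intersection graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göbel, Ruff and Schiller proved that all planted cliques of a dense noisy random intersection graph can be recovered in polynomial time when their size is $k\gg\sqrt{n\log n}$. Recovery is exact against a monotone adversary, and has error $O(\varepsilon k)$ under $\varepsilon k^2$ further edge corruptions. Their proof uses the sum-of-squares hierarchy. We prove both statements at full strength with one algorithm, built on the standard $n\times n$ semidefinite relaxation of densest subgraph. The analysis needs only the scalar Bernstein inequality and Cauchy–Schwarz.

## 1. Introduction

### The model

In $G\sim\mathrm{RIG}(n,d,p,q)$, each vertex $v\in[n]$ draws a set $M_v\subseteq[d]$ of *labels*, including each label independently with probability $\delta$. Two vertices that share a label are adjacent. Every other pair is joined independently with probability $q$ by a *noise edge*. The overall edge probability $p$ satisfies
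$$1-p=(1-q)(1-\delta^2)^d,\qquad\text{so}\qquad \delta^2d\le\log\tfrac1{1-p}. \tag{1}$$
The task is to recover the $d$ cliques $S_\ell=\{v:\ell\in M_v\}$, which have expected size $k=\delta n$. We write $a\ll b$ for $a=o(b)$.

### Previous results

Behrisch and Taraz [2] gave efficient algorithms for sparse graphs. For dense graphs, Nikoletseas, Raptopoulos and Spirakis [12] showed that recovery is possible information-theoretically, and Christodoulou et al. [6] studied a spectral heuristic experimentally.

The best known result is due to Göbel, Ruff and Schiller [8, Theorems 1.3 and 1.5]. Suppose that $d\ge n^\alpha$ for a constant $\alpha>0$, that $p$ is bounded away from $1$, and that $k\gg\sqrt{n\log n}$. They give polynomial-time algorithms that achieve the following with high probability.

- **(A)** Exact recovery of all $S_\ell$ after a *monotone adversary* deletes any set of noise edges.
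- **(B)** Recovery of each $S_\ell$ up to $O(\varepsilon k)$ vertices, in a list of exactly $d$ sets, if the adversary also inserts or deletes $\varepsilon k^2$ arbitrary edges. Here $\varepsilon<\varepsilon_0$, a constant depending only on $p$.

To my knowledge, theirs is the only previous proof. The simple greedy algorithms for semirandom planted clique [3, 10] concern a different model and do not handle monotone deletions.

### The result

Let $H$ be the graph given to the algorithm. Call a pair of distinct vertices *corrupted* if it is an edge of $H$ but not of $G$, or if it shares a label but is not an edge of $H$. Deleting a noise edge corrupts nothing, and any other edit corrupts at most one pair. As in [8], the algorithm knows $k$.

**Theorem.** *For every constant $p_0\in(0,1)$ there are $\gamma>0$ and a deterministic polynomial-time algorithm with the following property. Suppose that*
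$$p\le p_0,\qquad \sqrt{n\log n}\ll k\ll n/\log^2n .$$
*With probability $1-O(n^{-10})$ over the labels and the noise, the following holds for all graphs $H$ on $[n]$ and all sets $B\subseteq[n]$.*

*If $|B|\le\gamma k$ and every vertex outside $B$ lies in at most $\gamma k$ corrupted pairs, then on input $H$ the algorithm outputs exactly $d$ sets. They can be indexed so that*
$$\widehat S_\ell\,\triangle\,S_\ell\subseteq B\quad\text{for all }\ell,\qquad |\widehat S_j\,\triangle\,S_\ell|>k\quad\text{for all }j\ne\ell .$$

**This implies (A) and (B).** If $d\ge n^\alpha$, then (1) gives $k=O(n^{1-\alpha/2})$, so our upper bound on $k$ holds. For (A), take $B=\emptyset$. For (B), let $B$ consist of the vertices in more than $\gamma k$ corrupted pairs. Then $|B|\le2\varepsilon k/\gamma$, which is at most $\gamma k$ when $\varepsilon\le\varepsilon_0:=\gamma^2/2$. The error is thus at most $2\varepsilon k/\gamma$, and $\varepsilon$ may depend on $n$. The theorem also contains the node-corruption version [8, Theorem 8.1].

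### What is new

The contribution is the proof. The argument in [8] develops higher-order "balancedness" estimates and sum-of-squares certificates against bicliques, and uses degree-12 pseudo-distributions for (A). For (B) it needs a second program with edge-repair variables, robust versions of the certificates, and a concentration theorem for pseudo-distributions.

We replace this machinery by the inequality
$$\langle W,X\rangle^2\le\operatorname{tr}(X)\,\langle WW^{\top},X\rangle\qquad(X\succeq0).$$
When $X$ is also entrywise nonnegative, the right side is controlled by *entrywise* upper bounds on $WW^\top$. For us these entries are centred counts of common neighbours, so no random matrix theory is needed.

The entrywise bounds contain the unbounded factor $|M_u\cap M_v|$. The same inequality, applied to the matrix of these factors, shows that their average under $X$ is bounded. A single rounding lemma then finds the true cliques, excludes false ones, and handles both adversaries.

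As by-products, the algorithm is deterministic and the hypothesis $d\ge n^\alpha$ is weakened to $k\ll n/\log^2n$. We do not reprove the separate results of [8] on refutation and on identifiability for smaller $k$.

**Borrowed ideas.** Restricting to the common neighbourhood of a few vertices goes back to [1]. From [8] we take the observation that this shrinks all competing cliques, the device of conditioning on repeated labels, and the adversary model. Using inner products of adjacency rows to exclude bicliques is the idea behind the certificates of [5]. Semidefinite programs were used against monotone adversaries in [7]. Our relaxation and the clean-up by degrees are standard; see, for example, [11] and [5].

## 2. The algorithm

We may assume that $p_0$ is rational. Put
$$c=\frac{1-p_0}{5},\qquad \bar p=1-4c,\qquad \Lambda=\log\frac1c .$$
Choose a positive integer $s$ with $(2\Lambda+2)\,\bar p^{\,s}\le c^4$, and put
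$$t=2s+2,\qquad \gamma=\frac{c^2}{4(t+2)},\qquad \kappa=\lceil(1+2\gamma)k\rceil .$$
All of these except $\kappa$ are constants depending only on $p_0$.

Let $\mathcal X$ be the set of symmetric $n\times n$ matrices $X$ satisfying, for all $u,v$,
$$X\succeq0,\qquad 0\le X_{uv}\le X_{uu}\le1,\qquad \sum_wX_{uw}\le\kappa X_{uu},\qquad \operatorname{tr}X\le\kappa .$$
The entries of such a matrix sum to at most $\kappa^2$. If $|K|\le\kappa$, then $X_K:=\mathbf 1_K\mathbf 1_K^\top$ lies in $\mathcal X$.

Write $N_H(T)$ for the set of vertices adjacent in $H$ to every vertex of $T$. Define
$$f_{H,T}(X)=\sum_{u}\ \sum_{w\in N_H(T\cup\{u\})}X_{uw},\qquad
\operatorname{Vote}(X)=\Big\{v:\sum_{w\in N_H(\{v\})}X_{ww}\ge(1-2c)\kappa\Big\}.$$
The *core* of a set $K$ consists of its vertices that have at least $(1-4\gamma)\kappa$ $H$-neighbours in $K$. Call $K$ *dense* if $|K|\le\kappa$ and its core has at least $(1-4\gamma)\kappa$ vertices.

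> **Algorithm.** For every set $T$ of $t$ vertices:
>
> 1. Find $X\in\mathcal X$ maximizing $f_{H,T}(X)$ up to additive error $1$.
> 2. Let $K=\operatorname{Vote}(X)$. If $K$ is dense, record the set $\operatorname{Vote}(X_K)$.
>
> Then scan the recorded sets. Output a set if it differs in more than $k$ vertices from every set already output.

Step 1 is a semidefinite program. Its feasible region is bounded and, within the symmetric matrices, contains the Frobenius ball of radius $1/(4n^2)$ about $(I+\mathbf 1\mathbf 1^\top/n)/(2n)$. The ellipsoid method therefore solves it in polynomial time [9]. There are at most $n^t$ such programs.

## 3. The random part

Throughout, $n$ is large, and all $o(\cdot)$ and $O(\cdot)$ terms are uniform over the vertices, labels, sets and matrices involved. The hypotheses and (1) give
$$\delta^2d\le\Lambda-\log5,\qquad \delta\log^2n\to0,\qquad \delta k=k^2/n\gg\log n,\qquad d\le n .$$

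Let $A$ be the adjacency matrix of $G$. Let
$$p_u=1-(1-q)(1-\delta)^{|M_u|}$$
be the probability, given $M_u$, that another vertex is adjacent to $u$. Define matrices $L$ and $Z$ by
$$L_{uv}=|M_u\cap M_v|\ \ (u\ne v),\qquad L_{uu}=0,\qquad Z_{uw}=L_{uw}-\delta|M_u| .$$

**Lemma 1.** *With probability $1-O(n^{-10})$, all of the following hold.*

**(a)** *For all $u,v$: $\ \delta|M_u|\le\Lambda$, $\ p_u\le\bar p$, and $L_{uv}\le\log n$.*

**(b)** *For all labels $\ell$ and all $j\ne\ell$: $\ |S_\ell|=k\pm o(k)$ and $|S_\ell\cap S_j|\le2\delta k$. Each $v\notin S_\ell$ has at most $\bar pk+o(k)$ $G$-neighbours in $S_\ell$.*

**(c)** *For all $u,v$, possibly equal: $\ \sum_wZ_{uw}Z_{vw}\le k\,|M_u\cap M_v|+o(k)$.*

**(d)** *For every $t$-set $T$ and all distinct $u,v\notin T$:*
$$\sum_{w\in N_G(T)}(A_{uw}-p_u)(A_{vw}-p_v)\le k\sum_{j\in M_u\cap M_v}\bar p^{\,|T\setminus S_j|}+o(k).$$

*Proof.* We use Bernstein's inequality [4, Chapter 2]: if $\xi_i\le b$ are independent, with $b>0$ and $\sum\mathbb E\xi_i^2\le\nu$, then for $y>0$,
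$$\Pr\Big[\sum(\xi_i-\mathbb E\xi_i)\ge y\Big]\le\exp\Big(-\frac{y^2}{2\nu+2by/3}\Big).$$
So, except with probability $n^{-t-12}$, the sum exceeds its mean by at most $O(\sqrt{\nu\log n}+b\log n)$. This excess is $o(k)$ whenever $\nu=O(n)$ and $b\le\log^2n$. We apply the inequality $O(n^{t+2})$ times and take a union bound.

**(a)** Bernstein gives $\delta|M_u|\le\delta^2d+O(\sqrt{\delta\log n})=\delta^2d+o(1)\le\Lambda$. Hence
$$1-p_u\ge(1-q)e^{-\delta^2d-o(1)}\ge(1-o(1))(1-p)\ge4c .$$
Also $\Pr[L_{uv}\ge r]\le\binom dr\delta^{2r}\le\Lambda^r/r!$, which is $n^{-\omega(1)}$ for $r=\lceil\log n\rceil$.

**(b)** The first two quantities are binomial, with means $k$ and $\delta k\gg\log n$. For the third, fix $M_v$ with $\ell\notin M_v$ and $p_v\le\bar p$. The number of neighbours of $v$ in $S_\ell$ is then $\mathrm{Bin}(n-1,\delta p_v)$. Apply Bernstein to each quantity, and also to $-|S_\ell|$.

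**(c)** Fix $M_u,M_v$ satisfying (a). For $w\notin\{u,v\}$,
$$Z_{uw}=\sum_{j\in M_u}\big(\mathbf 1[j\in M_w]-\delta\big)$$
is a binomial variable of mean at most $\Lambda$, centred. Its fourth moment is therefore $O(1)$. The products $Z_{uw}Z_{vw}$ are thus independent over $w$, with mean $\delta(1-\delta)|M_u\cap M_v|$ and second moment $O(1)$.

Apply Bernstein to $\min(Z_{uw}Z_{vw},\log^2n)$. Truncation increases neither the mean nor the second moment, and it changes nothing when (a) holds. The terms $w\in\{u,v\}$ add at most $2\log^2n=o(k)$.

**(d)** Fix the label sets of $R=T\cup\{u,v\}$, satisfying (a). For $w\notin R$, the variables
$$\xi_w=\mathbf 1[w\in N_G(T)]\,(A_{uw}-p_u)(A_{vw}-p_v)\in[-1,1]$$
are independent. The terms $w\in R$ add at most $2$ to the sum in (d). By Bernstein it suffices to prove
$$\mathbb E\xi_w\le\delta\sum_{j\in M_u\cap M_v}\bar p^{\,|T\setminus S_j|}+o(\delta). \tag{2}$$

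Let $D$ be the set of labels held by at least two vertices of $R$, and put $\zeta=\delta|D|$. By (a), $|D|=O(\log n)$, so $\zeta^2=o(\delta)$.

Condition on $Y=M_w\cap D$. The sets $M_a\setminus D$, $a\in R$, are disjoint, so the variables $A_{aw}$, $a\in R$, are now independent. Writing $\pi_a=\mathbb E[A_{aw}\mid Y]$, we get
$$\mathbb E[\xi_w\mid Y]=(\pi_u-p_u)(\pi_v-p_v)\prod_{a\in T}\pi_a .$$
If $Y$ meets $M_a$, then $\pi_a=1$. Otherwise
$$\pi_a=1-(1-q)(1-\delta)^{|M_a\setminus D|}\in[p_a-\zeta,\ p_a].$$
At least one of the following cases occurs.

- *$Y$ misses $M_u$ or misses $M_v$.* One of the first two factors lies in $[-\zeta,0]$ and the other is at least $-\zeta$. So $\mathbb E[\xi_w\mid Y]\le\zeta^2$.
- *$|Y|\ge2$.* This has probability at most $\zeta^2$.
- *$Y=\{j\}$ with $j\in M_u\cap M_v$.* For each such $j$ this has probability at most $\delta$, and $\mathbb E[\xi_w\mid Y]\le\prod_{a\in T}\pi_a\le\bar p^{\,|T\setminus S_j|}$.

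Adding the three contributions gives (2). ∎

## 4. The deterministic part

From now on, assume (a)–(d), and let $H$ and $B$ be as in the theorem. Write $\langle W,X\rangle=\sum_{u,w}W_{uw}X_{uw}$.

**Lemma 2.** *Let $\rho\ge0$ be a constant. Let $W$ be a real $n\times n$ matrix with*
$$(WW^\top)_{uu}=O(n),\qquad (WW^\top)_{uv}\le\rho kL_{uv}+o(k)\quad(u\ne v).$$
*Then $\langle W,X\rangle\le\big(\sqrt{(2\Lambda+2)\rho}+o(1)\big)\kappa^2$ for every $X\in\mathcal X$.*

*Proof.* Write $X_{uv}=\langle x_u,x_v\rangle$ for vectors $x_u$, and put $Q=\langle L,X\rangle\ge0$. By Cauchy–Schwarz,
$$\langle W,X\rangle^2=\Big(\sum_w\Big\langle x_w,\sum_uW_{uw}x_u\Big\rangle\Big)^2\le\operatorname{tr}(X)\,\langle WW^\top,X\rangle .$$
Since $X$ is entrywise nonnegative, $\langle WW^\top,X\rangle\le\rho kQ+o(k)\kappa^2+O(n)\kappa$. As $n=o(\kappa^2)$, it follows that
$$\langle W,X\rangle\le\kappa\sqrt{\rho Q}+o(\kappa^2). \tag{3}$$

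It remains to bound $Q$. The matrix $Z$ satisfies the hypotheses with $\rho=1$, by (c) and because $k|M_u|\le\Lambda n$. So (a), and (3) applied to $Z$, give
$$Q-\Lambda\kappa^2\le\langle Z,X\rangle\le\kappa\sqrt Q+o(\kappa^2)\le\tfrac12(Q+\kappa^2)+o(\kappa^2).$$
Hence $Q\le(2\Lambda+2)\kappa^2$. Substitute this into (3). ∎

A *good seed* is a set of $t$ vertices outside $B$, no three of which have two labels in common. A set $K$ *matches* $\ell$ if $K\,\triangle\,S_\ell\subseteq B$.

**Lemma 3 (rounding).** *Let $T$ be a good seed, and let $\ell$ be any label maximizing $|T\cap S_\ell|$. If $X\in\mathcal X$ and $f_{H,T}(X)\ge(1-2c^2)\kappa^2$, then $\operatorname{Vote}(X)$ matches $\ell$.*

*Proof.* Put $S=S_\ell$ and $\sigma=\sum_{u\in S}X_{uu}$.

*Step 1: remove the adversary.* Suppose that $X_{uw}$ is counted in $f_{H,T}$ but not in $f_{G,T}$. Then $w$ forms a corrupted pair with $u$ or with a vertex of $T$.

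At most $(t+1)\gamma k$ vertices $w$ lie in $B$ or form a corrupted pair with a vertex of $T$, and each of their columns sums to at most $\kappa$. In any other column $w$, at most $\gamma k$ entries are affected, and each is at most $X_{ww}$. Therefore
$$f_{H,T}(X)-f_{G,T}(X)\le(t+2)\gamma\kappa^2=\tfrac14c^2\kappa^2. \tag{4}$$

*Step 2: $X$ concentrates on $S$.* Since $T$ is a good seed, every label $j\ne\ell$ satisfies
$$2|T\cap S_j|\le|T\cap S_j|+|T\cap S_\ell|\le t+2 .$$
Thus $|T\setminus S_j|\ge s$.

Let $W_{uw}=A_{uw}-p_u$ if $u\notin S\cup T$ and $w\in N_G(T)$, and let $W_{uw}=0$ otherwise. Vertices outside $S$ do not hold the label $\ell$. So by (d), $W$ satisfies the hypotheses of Lemma 2 with $\rho=\bar p^{\,s}$. By the choice of $s$,
$$\langle W,X\rangle\le(c^2+o(1))\kappa^2 .$$

In $f_{G,T}(X)$, the rows $u\in S$ contribute at most $\kappa\sigma$, and the rows $u\in T$ at most $t\kappa=o(\kappa^2)$. The remaining rows contribute
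$$\langle W,X\rangle+\sum_{u\notin S\cup T}p_u\sum_{w\in N_G(T)}X_{uw}\le\langle W,X\rangle+\bar p\,\kappa(\kappa-\sigma).$$
Since $\bar p=1-4c$, we obtain
$$f_{G,T}(X)\le\kappa^2-4c\,\kappa(\kappa-\sigma)+(c^2+o(1))\kappa^2 .$$
With (4) and the hypothesis, this gives $4c\,\kappa(\kappa-\sigma)\le(\tfrac{13}4c^2+o(1))\kappa^2$. Hence $\sigma\ge(1-c)\kappa$, and $\sum_{u\notin S}X_{uu}\le c\kappa$.

*Step 3: count the votes.* Recall that $X_{ww}\le1$ and $\gamma<c$. A vertex in $S\setminus B$ is $H$-adjacent to all but at most $\gamma k+1$ vertices of $S$. Its vote is therefore at least
$$\sigma-\gamma k-1\ge(1-2c)\kappa .$$
By (b), a vertex outside $S\cup B$ has at most $(\bar p+\gamma+o(1))k$ $H$-neighbours in $S$. Its vote is therefore at most
$$(\bar p+\gamma+o(1))k+c\kappa<(1-2c)\kappa .$$
So $\operatorname{Vote}(X)$ agrees with $S$ outside $B$. ∎

**Lemma 4 (seeds).**

1. *Every set that matches a label is dense.*
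2. *Every dense set $K$ contains a good seed $T$ with $f_{H,T}(X_K)\ge(1-c^2)\kappa^2$.*

*Proof.* (1) Let $K$ match $\ell$. Then $|K|\le|S_\ell|+\gamma k\le\kappa$ and $K\supseteq S_\ell\setminus B$. Each vertex of $S_\ell\setminus B$ has at least $(1-2\gamma-o(1))k$ $H$-neighbours in $S_\ell\setminus B$. This exceeds
$$(1-4\gamma)\kappa=(1-2\gamma-8\gamma^2)k+O(1).$$
So $S_\ell\setminus B$ lies in the core and has at least $(1-4\gamma)\kappa$ vertices.

(2) Choose $t$ vertices one at a time from the core of $K$ minus $B$, a set of size at least $(1-5\gamma)k$. At each step, avoid the vertices already chosen. Also avoid $S_i\cap S_j$ whenever two chosen vertices both hold the distinct labels $i$ and $j$. By (a) and (b), this excludes at most
$$t+t^2\log^2n\cdot2\delta k=o(k)$$
vertices. So the process succeeds and yields a good seed $T$.

A core vertex is adjacent to all but at most $4\gamma\kappa$ vertices of $K$. Hence each core vertex $u$ has at least $(1-4(t+1)\gamma)\kappa$ neighbours in $K\cap N_H(T)$. Summing over the core,
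$$f_{H,T}(X_K)\ge(1-4\gamma)\big(1-4(t+1)\gamma\big)\kappa^2\ge\big(1-4(t+2)\gamma\big)\kappa^2=(1-c^2)\kappa^2 .\qquad∎$$

### Proof of the theorem

*Every recorded set matches a label.* A recorded set has the form $\operatorname{Vote}(X_K)$ with $K$ dense. Apply Lemma 3 to $X_K$ and the good seed given by Lemma 4(2).

If $K$ itself matches $\ell$, that seed lies in $K\setminus B\subseteq S_\ell$. In this case $\operatorname{Vote}(X_K)$ matches the same label $\ell$.

*Every label is matched by a recorded set.* By Lemma 4, $S_\ell$ is dense and contains a good seed $T$ with $f_{H,T}(X_{S_\ell})\ge(1-c^2)\kappa^2$. For this $T$, the algorithm finds $X\in\mathcal X$ with
$$f_{H,T}(X)\ge(1-c^2)\kappa^2-1\ge(1-2c^2)\kappa^2 .$$
By Lemma 3, $K=\operatorname{Vote}(X)$ matches $\ell$. By Lemma 4(1) it is dense, so $\operatorname{Vote}(X_K)$ is recorded. As just shown, this set matches $\ell$.

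*Exactly one set per label is output.* Two sets matching the same label differ in at most $|B|\le\gamma k$ vertices. By (b), two sets matching different labels differ in at least $(2-\gamma-o(1))k>k$ vertices. The final scan therefore outputs exactly one set $\widehat S_\ell$ matching each label $\ell$. Since $S_\ell$ itself matches $\ell$, we also have $|\widehat S_j\,\triangle\,S_\ell|>k$ for $j\ne\ell$. ∎

## References

1. N. Alon, M. Krivelevich, B. Sudakov. Finding a large hidden clique in a random graph. *Random Structures & Algorithms* 13 (1998), 457–466.
2. M. Behrisch, A. Taraz. Efficiently covering complex networks with cliques of similar vertices. *Theoretical Computer Science* 355 (2006), 37–47.
3. J. Błasiok, R.-D. Buhai, P. K. Kothari, D. Steurer. Semirandom planted clique and the restricted isometry property. FOCS 2024; arXiv:2404.14159.
4. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
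5. R.-D. Buhai, P. K. Kothari, D. Steurer. Algorithms approaching the threshold for semi-random planted clique. STOC 2023, 1918–1926.
6. F. Christodoulou, S. Nikoletseas, C. Raptopoulos, P. Spirakis. A spectral algorithm for finding maximum cliques in dense random intersection graphs. SOFSEM 2023; arXiv:2210.02121.
7. U. Feige, R. Krauthgamer. Finding and certifying a large hidden clique in a semirandom graph. *Random Structures & Algorithms* 16 (2000), 195–208.
8. A. Göbel, J. Ruff, L. Schiller. Robust algorithms for finding cliques in random intersection graphs via sum-of-squares. COLT 2026, PMLR 336, 2720–2802; arXiv:2511.20376. Theorem numbers refer to the arXiv version.
9. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
10. V. Guruswami, H.-P. Wang. Semirandom planted clique via 1-norm isometry property. arXiv:2506.17916.
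11. Y. Khanna, A. Louis. Planted models for the densest $k$-subgraph problem. arXiv:2004.13978.
12. S. Nikoletseas, C. Raptopoulos, P. Spirakis. Maximum cliques in graphs with small intersection number and random intersection graphs. *Computer Science Review* 39 (2021), 100353.
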